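\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\res}{\mathsf{res}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Homology localization and iterated completion]{Integral homology localization and iterated completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a nilpotent space, localization with respect to integral homology is the homotopy limit of a single cosimplicial resolution. We prove that for a wedge of two circles, and more generally for every finite connected complex with $b_1\geq b_2+2$, the localization cannot be reached from nilpotent spaces by any finite number of rounds of homotopy limits, and that Bousfield's localization tower for the fundamental group has length at least $\omega^\omega$. The previous lower bound for free groups was $\omega+2$. It follows that no finite iteration of homotopy coherent algebra or coalgebra structures, on chain complexes or on spectra, models finite complexes up to homology equivalence.
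\end{abstract}

\maketitle

\section{Introduction}

This paper is about how much of a space can be recovered from algebraic structure on its chains. Blomquist-Harper \cite{BH} prove that integral chains give an equivalence between simply connected spaces and $1$-connected coalgebras over the homology comonad, with Bousfield-Kan completion as the derived unit. Their theorem belongs to a line of algebraic models that includes those of Quillen \cite{Quillen}, Sullivan \cite{Sullivan}, Mandell \cite{Mandell}, Yuan \cite{Yuan}, Horel \cite{Horel}, and Bachmann-Burklund \cite{BB}. All of these apply to simply connected or nilpotent spaces.

What happens for other fundamental groups? A model whose equivalences are detected on chains inverts homology equivalences, so the most it can recover from a space $X$ is Bousfield's homology localization $X_{H\ZZ}$. The homology comonad recovers the completion, which can be different. One might hope to close the gap with a better comonad, or with a second layer of structure on top of the first, or a third. We show that no finite number of layers is enough, even for a wedge of two circles. The obstruction lies in the fundamental group of the localization, and we obtain it from a new lower bound on the length of Bousfield's localization tower.

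\subsection{Completion and localization}

Let $R$ be a subring of $\QQ$. A group homomorphism is an \emph{$HR$-map} if it induces an isomorphism on $H_1(-;R)$ and a surjection on $H_2(-;R)$. A group $G$ is \emph{$HR$-local} if $\Hom(-,G)$ sends $HR$-maps to bijections. Bousfield \cite{Bousfield_spaces} constructs the localization $X\to X_{HR}$ of a space with respect to $H_*(-;R)$. He shows that for connected $X$ the map $\pi_1X\to\pi_1X_{HR}$ is an $HR$-map to an $HR$-local group. This property characterizes the target, which we write as $L_R\pi_1X$.

For nilpotent $X$, the localization agrees with the Bousfield-Kan completion \cite{BK}. In general the completion process has to be continued transfinitely. Dror-Dwyer \cite{DD} do this for spaces. Bousfield \cite{Bousfield_towers} does it for groups, by means of a tower $\{T_\alpha\pi\}$ of quotients of $L_R\pi$. It starts with $T_1\pi=1$, each successor stage is a central extension of the stage before, and each limit stage embeds in the limit of the earlier stages. The \emph{$HR$-length} of $\pi$ is the first ordinal $\alpha$ with $T_\alpha\pi=L_R\pi$.

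The basic example is the free group $F$ on two generators. Bousfield \cite{Bousfield_towers} proved that its $H\ZZ$-length exceeds $\omega$. Ivanov-Mikhailov proved that its $H\ZZ$-length is at least $\omega+2$ \cite{IM_lengths} and that its $H\QQ$-length exceeds $\omega$ \cite{IM_Q}. These are the best bounds known to us; see \cite{IM_p} for mod $p$ coefficients.

\subsection{Iterating the lower central series}

Write $\gamma_\alpha G$ for the transfinite lower central series of a group $G$. Thus $\gamma_1G=G$, $\gamma_{\alpha+1}G=[G,\gamma_\alpha G]$, and one takes intersections at limit ordinals. The subgroup $\gamma_\omega G$ is the kernel of the map from $G$ to its pronilpotent completion. We can complete this kernel in turn, and repeat:
\begin{align*}
  \gamma_\omega^0G:=G,\qquad \gamma_\omega^{n+1}G:=\gamma_\omega(\gamma_\omega^nG).
\end{align*}
The \emph{height} of $G$ is the least integer $n$ with $\gamma_\omega^nG=1$, and is infinite if there is no such $n$. The groups of height at most $1$ are the residually nilpotent groups.

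\subsection{The main result}

We write $b_i(X)$ for the rational Betti numbers of $X$.

\begin{thm}
\label{thm:main}
Let $X$ be a connected CW complex with finite $2$-skeleton such that $b_1(X)\geq b_2(X)+2$, and let $R$ be a subring of $\QQ$. Then $\pi_1X_{HR}$ has infinite height.
\end{thm}

\begin{rem}
The hypothesis holds for a finite wedge of at least two circles, for a closed orientable surface of genus at least two, and for the complex of any finite presentation with at least two more generators than relators. The circle and the torus show that it cannot be weakened to $b_1\geq b_2+1$.
\end{rem}

\subsection{Corollaries of the main result}

In the next three theorems, $X$ and $R$ are as in Theorem \ref{thm:main}.

\begin{thm}[Length theorem]
\label{thm:length}
The $HR$-length of $\pi_1X$ is at least $\omega^\omega$. In particular, the $H\ZZ$-length and the $H\QQ$-length of a finitely generated nonabelian free group are at least $\omega^\omega$.
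\end{thm}

Let $\Nil_0$ be the class of spaces all of whose components are nilpotent. Let $\Nil_{k+1}$ be the class of homotopy limits of small diagrams of spaces in $\Nil_k$. Every Bousfield-Kan completion lies in $\Nil_1$.

\begin{thm}[Iterated limits theorem]
\label{thm:limits}
The localization $X_{HR}$ is not a homotopy retract of a space in $\Nil_k$ for any integer $k$.
\end{thm}

Call an $\infty$-category $\C$ \emph{finitely algebraic} if there are functors
\begin{align*}
  \C=\C_k\to\C_{k-1}\to\dots\to\C_0
\end{align*}
such that $\C_0$ is stable and each functor is fully faithful, monadic, or comonadic. No condition is placed on the monads and comonads. The notion is self-dual, so it covers cochain models as well as chain models. Examples are $E_\infty$ algebras in chain complexes or spectra, homotopy coherent coalgebras over the homology comonad, and algebras or coalgebras over any further monad or comonad on these.

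\begin{thm}[Nonexistence theorem]
\label{thm:models}
The localization $X_{HR}$ is not a homotopy retract of a mapping space in a finitely algebraic $\infty$-category. Hence no full subcategory of $HR$-local spaces that contains a point and $X_{HR}$ admits a fully faithful functor to a finitely algebraic $\infty$-category. The same holds for pointed spaces, with $S^0$ in place of the point.
\end{thm}

\begin{rem}
Theorem \ref{thm:models} concerns homotopy coherent structures. Strict structures can behave differently: by Goerss \cite{Goerss}, the $H\QQ$-localization of any space can be recovered as a derived mapping space of simplicial cocommutative coalgebras over $\overline{\QQ}$. The theorem therefore shows that the homotopy theory of these strict coalgebras is not finitely algebraic.

We do not determine the exact $H\ZZ$-length of $F$, and our argument does not treat coefficients in $\ZZ/p$.
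\end{rem}

\subsection{Strategy of attack}

Following Dror Farjoun-Orr-Shelah \cite{FOS}, we produce elements of $L=L_R\pi_1X$ by solving infinite systems of equations. Suppose that $w$ is an infinite word obtained in this way. The commutator $[w,z]$ can be formed directly in $L$, or it can be expanded as another infinite word $c$. The two agree in every nilpotent quotient, so $[w,z]c^{-1}$ lies in $\gamma_\omega L$. The same construction works inside each $\gamma_\omega^nL$, and the difficulty is to show that the resulting elements are nontrivial.

The arguments of \cite{Bousfield_towers, IM_Q} detect the first such failure of continuity in completed metabelian groups, using the fact that there are uncountably many power series. We use this counting idea as well. Our target groups, however, are not local. They are built by repeatedly passing from a group $\Gamma$ to $V\rtimes\Gamma$, where $V$ is a vector space over the skew field of fractions of $\QQ[\Gamma]$. Solvable groups of this kind, and the rank estimate we use for them, come from Cochran-Orr-Teichner \cite{COT} and Cochran-Harvey \cite{CH}, building on Strebel \cite{Strebel}.

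The main new ingredient is that the group rings of all these groups embed in local modules (Theorem \ref{thm:embedding}), although the groups themselves are in general not even transfinitely nilpotent. Derivations into local modules extend from $\pi_1X$ to $L$, so each target group can be used to build the next one.

\subsection{Organization of the paper}

Section \ref{sec:outline} states five subsidiary theorems and deduces the results above from them. The first four are proved in Section \ref{sec:algebra} and the fifth in Section \ref{sec:homotopy}. Section \ref{sec:background} collects the background on local groups, local modules, and skew fields, and can be consulted as needed.

\section{Outline of the argument}
\label{sec:outline}

Fix $X$ and $R$ as in Theorem \ref{thm:main}. Put $\pi=\pi_1X$ and $L=\pi_1X_{HR}$, and let $\eta\colon\pi\to L$ be the natural map. We use only that $L$ is $H\ZZ$-local and that $\eta$ is an $H\QQ$-map.

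A \emph{$\Gamma$-module} means a left $\QQ[\Gamma]$-module, and $I_\Gamma$ is the augmentation ideal. Commutators are $[a,b]=aba^{-1}b^{-1}$, and derivations satisfy $\partial(gh)=\partial g+g\,\partial h$. On a normal subgroup $N$ that acts trivially on the target module, a derivation is a homomorphism and satisfies
\begin{align}
\label{eq:derivation}
  \partial(xcx^{-1})=x\,\partial c,\qquad \partial[x,c]=(x-1)\,\partial c\qquad(c\in N).
\end{align}

\begin{defn}
A \emph{recursive system} over a group $G$ is a system of equations
\begin{align}
\label{eq:recursive}
  c_\sigma=a_\sigma\,[x_1,c_{\sigma1}]\cdots[x_k,c_{\sigma k}]
\end{align}
in unknowns $c_\sigma$. Here $\sigma$ runs over the finite words in the letters $1,\dots,k$, and the elements $x_i\in G$ and the \emph{constants} $a_\sigma\in G$ are given.
\end{defn}

A recursive system over an $H\ZZ$-local group has exactly one solution (Proposition \ref{prop:local_groups}).

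\begin{defn}
\label{defn:local_module}
A $\Gamma$-module $M$ is \emph{local} if every system
\begin{align}
\label{eq:linear}
  m_\sigma=r_\sigma+\sum\nolimits_\tau a_{\sigma\tau}m_\tau\qquad(r_\sigma\in M,\ a_{\sigma\tau}\in I_\Gamma),
\end{align}
indexed by any set and with each sum finite, has exactly one solution in $M$.
\end{defn}

Every $\Gamma$-module $M$ has a universal map $M\to EM$ to a local module (Proposition \ref{prop:local_modules}). Put $\Lambda_\Gamma:=E(\QQ[\Gamma])$.

\begin{defn}
A group $\Gamma$ is \emph{admissible} if it is countable, it has a finite normal series with torsion-free abelian quotients, and $\QQ[\Gamma]\to\Lambda_\Gamma$ is injective.
\end{defn}

The last condition says that $\QQ[\Gamma]$ embeds in some local module. The trivial group is admissible, and subgroups of admissible groups are admissible. For admissible $\Gamma$, the ring $\QQ[\Gamma]$ has a skew field of fractions $D_\Gamma$ (Proposition \ref{prop:ore}), which is countable. An element of a $\Gamma$-module is \emph{torsion} if some nonzero element of $\QQ[\Gamma]$ annihilates it.

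The first subsidiary theorem supplies the target groups. It is proved in Section \ref{sec:embedding}.

\begin{thm}
\label{thm:embedding}
Let $\Gamma$ be admissible. Put $V=D_\Gamma\oplus D_\Gamma$ and $\Gamma'=V\rtimes\Gamma$.
\begin{itemize}
\item[(a)] The group $\Gamma'$ is admissible.
\item[(b)] Let $u$ be a nontrivial element of the subgroup $V$, let $0\neq\xi\in\QQ[\Gamma']$, and let $\delta_0,\delta_1,\dots$ be rational numbers, not all zero. If elements $m_j\in\Lambda_{\Gamma'}$ satisfy $m_j=\delta_j\xi+(u-1)m_{j+1}$ for all $j\geq0$, then $m_0$ is not torsion.
\end{itemize}
\end{thm}

The second supplies derivations, and is the only place where the hypothesis on Betti numbers is used. It is proved in Section \ref{sec:derivations}.

\begin{thm}
\label{thm:derivations}
Let $\varphi\colon L\to\Gamma$ be a homomorphism to an admissible group. There are a derivation $\partial\colon L\to\Lambda_\Gamma$ and an element $e\in\eta(\ker\varphi\eta)$ such that
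\begin{align*}
  \partial(\eta\pi)\subset\QQ[\varphi\eta\pi]\qquad\text{and}\qquad\partial e\neq0.
\end{align*}
\end{thm}

The third expands a commutator as an infinite word. It is proved in Section \ref{sec:expansion}.

\begin{thm}
\label{thm:expansion}
Let $K$ be the $H\ZZ$-localization of the free group on $x_1,x_2,x_3$, and let $w\in K$. There are integers $n_\sigma$ such that the solution in $K$ of
\begin{align}
\label{eq:expansion}
  c_\sigma=x_3^{n_\sigma}\,[x_1,c_{\sigma1}]\,[x_2,c_{\sigma2}]\,[x_3,c_{\sigma3}]
\end{align}
satisfies $[w,x_3]\,c_\emptyset^{-1}\in\gamma_\omega K$.
\end{thm}

Since our target groups are not local, a homomorphism to one of them can kill the constants of a recursive system without killing its solution. We keep track of a subgroup on which this does not happen.

\begin{defn}
A normal subgroup $N$ of $L$ is \emph{closed} if every recursive system over $L$ with constants in $N$ has its solution in $N$. A \emph{probe} $(\varphi,N)$ consists of a homomorphism $\varphi$ from $L$ to an admissible group and a closed normal subgroup $N$ such that
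\begin{align*}
  \eta(\ker\varphi\eta)\subset N\subset\ker\varphi.
\end{align*}
A subgroup $H$ of $L$ is \emph{detected} if there is a probe whose target has the form $V\rtimes\Gamma$ of Theorem \ref{thm:embedding} and for which $\varphi(H)$ contains a nontrivial element of $V$.
\end{defn}

In Section \ref{sec:induction} we combine the first three theorems to obtain the fourth.

\begin{thm}
\label{thm:induction}
The group $L$ is detected. If a normal subgroup $H$ of $L$ is $H\ZZ$-local and detected, then $\gamma_\omega H$ is detected.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $\gamma_\omega^nL$ is normal in $L$, and is $H\ZZ$-local by Proposition \ref{prop:local_groups}. By Theorem \ref{thm:induction} and induction it is detected, and so it is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
We claim that $[\gamma_\alpha L,\gamma_\omega^nL]\subset\gamma_{\alpha+\omega^n}L$ for all $\alpha\geq1$. For $n=0$ this is the definition. Assume it for $n$, and put $H=\gamma_\omega^nL$. The three subgroups lemma gives $[\gamma_\alpha L,\gamma_jH]\subset\gamma_{\alpha+\omega^n\cdot j}L$, by induction on the integer $j$. Intersecting over $j$ proves the claim for $n+1$.

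The claim gives $\gamma_{j+1}H\subset\gamma_{1+\omega^n\cdot j}L$ for all $j$, and hence $\gamma_\omega^{n+1}L\subset\gamma_{\omega^{n+1}}L$. By Theorem \ref{thm:main}, $\gamma_\alpha L\neq1$ for every $\alpha<\omega^\omega$. On the other hand $\gamma_\alpha T_\alpha\pi=1$, by transfinite induction. So $T_\alpha\pi\neq L$ for $\alpha<\omega^\omega$.
\end{proof}

Say that a space has height at most $h$ if its fundamental group at every base point has height at most $h$. The fifth theorem is proved in Section \ref{sec:homotopy}.

\begin{thm}
\label{thm:holim}
The homotopy limit of a small diagram of spaces of height at most $h$ has height at most $h+2$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
By Theorem \ref{thm:holim}, spaces in $\Nil_k$ have height at most $2k+1$. Passing to a subgroup does not increase height, so the same bound holds for their homotopy retracts. Now apply Theorem \ref{thm:main}.
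\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
The mapping spaces of $\C_0$ are infinite loop spaces, so they lie in $\Nil_0$. Suppose that $U\colon\C_{i+1}\to\C_i$ is monadic, with monad $T$. Every object is the colimit of its bar resolution by free algebras \cite[Section 4.7]{Lurie}, so
\begin{align*}
  \Map_{\C_{i+1}}(A,B)\simeq\Tot\Map_{\C_i}(T^\bullet UA,UB).
\end{align*}
The comonadic case is dual, and a fully faithful functor preserves mapping spaces. By induction the mapping spaces of $\C_i$ lie in $\Nil_i$, and Theorem \ref{thm:limits} gives the first assertion. The others follow because $\Map(*,X_{HR})\simeq X_{HR}\simeq\Map_*(S^0,X_{HR})$.
\end{proof}

\section{Algebraic analysis}
\label{sec:algebra}

In this section we prove Theorems \ref{thm:embedding}, \ref{thm:derivations}, \ref{thm:expansion}, and \ref{thm:induction}.

\subsection{Cubes of local modules}
\label{sec:embedding}

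Fix an admissible group $\Gamma$ and write $D=D_\Gamma$. To prove Theorem \ref{thm:embedding} we need commuting operators on local $\Gamma$-modules, parametrized equivariantly by $D$, whose long products are nonzero. They will be the edges of a cubical diagram.

For a finite set $A$, put
\begin{align*}
  G_A=\Gamma\times\Gamma^A,\qquad Y_A=D_{G_A},\qquad D_A=D_{\Gamma^A},\qquad P_A=\QQ[\Gamma]\otimes_\QQ D_A.
\end{align*}
The skew fields exist by Proposition \ref{prop:ore}, and $\QQ[G_A]$ is a subring of $P_A$. We regard $G_A$-modules as $\Gamma$-modules through the first factor. For $B\subset A$, define an embedding
\begin{align*}
  \iota\colon G_B\to G_A,\qquad (g,(h_i)_{i\in B})\mapsto(g,(h_i)_{i\in A}),\quad\text{where $h_i=g$ for $i\notin B$}.
\end{align*}
These embeddings are compatible with composition and induce inclusions $Y_B\subset Y_A$.

Let $W_A=E(P_A)$ be the localization of $P_A$ as a $\Gamma$-module. Left multiplication by $D_A$ commutes with $\Gamma$, so it extends uniquely to $W_A$. This makes $W_A$ a $P_A$-module, and in particular a $G_A$-module. The $\Gamma$-module $P_A$ is free, so it embeds in a product of copies of $\Lambda_\Gamma$, which is local. Hence $P_A\to W_A$ is injective. We write $1\in W_A$ for the image of the unit.

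\begin{prop}
\label{prop:cube}
There are $G_B$-linear maps $t_{BA}\colon W_B\to W_A$, for $B\subsetneq A$, such that $t_{BA}(1)=1$ and $t_{BA}t_{CB}=t_{CA}$ whenever $C\subsetneq B\subsetneq A$.
\end{prop}

\begin{proof}
Let $B\subsetneq A$, and consider the map of left $P_A$-modules
\begin{align}
\label{eq:denominators}
  P_A\to P_A\otimes_{\QQ[G_B]}Y_B.
\end{align}
Since $Y_B$ is flat over $\QQ[G_B]$, the target is flat over $P_A$, and hence over $\QQ[\Gamma]$. Its first homology over $\Gamma$ therefore vanishes. On $H_0(\Gamma;-)$ the map \eqref{eq:denominators} induces
\begin{align*}
  D_A\to D_A\otimes_{\QQ[G_B]}Y_B,
\end{align*}
where $G_B$ acts on $D_A$ on the right through $G_B\to G_A\to\Gamma^A$. This composite is injective because $B\neq A$. So the nonzero elements of $\QQ[G_B]$ act bijectively on $D_A$, and the map on $H_0$ is an isomorphism.

By Proposition \ref{prop:local_modules}(c), the map $P_A\to W_A$ has a unique $\Gamma$-linear extension over \eqref{eq:denominators}. By uniqueness, the extension commutes with left multiplication by $D_A$. Restricting it to $1\otimes Y_B$ gives a $G_B$-linear map
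\begin{align*}
  j_{BA}\colon Y_B\to W_A,\qquad j_{BA}(1)=1.
\end{align*}
Uniqueness also shows that $j_{BA}$ restricts to $j_{CA}$ on $Y_C$ when $C\subset B$.

Next, $Y_B$ is an injective $G_B$-module and $\QQ[G_B]\subset W_B$. So for each $B$ we may choose a $G_B$-linear map $p_B\colon W_B\to Y_B$ with $p_B(1)=1$. For $C\subsetneq B$, the composite $p_Bj_{CB}\colon Y_C\to Y_B$ is $G_C$-linear and preserves $1$. Every element of $Y_C$ is a fraction $s^{-1}r$, and $Y_B$ is torsion-free, so this composite is the inclusion. Define $t_{BA}=j_{BA}p_B$. Then
\begin{align*}
  t_{BA}t_{CB}=j_{BA}(p_Bj_{CB})p_C=j_{CA}p_C=t_{CA}.
\end{align*}
\end{proof}

Let $d\mapsto\bar d$ be the anti-automorphism of $D$ that extends $g\mapsto g^{-1}$. For $i\in A$, let $d\mapsto d^{(i)}$ be the embedding $D\to D_A$ given by the $i$-th factor of $\Gamma^A$. The images of these embeddings commute for distinct $i$.

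\begin{defn}
Let $n\geq0$ and put $W(n)=\bigoplus_{B\subset\{1,\dots,n\}}W_B$. For $1\leq i\leq n$ and $d\in D$, define an operator $\rho_i(d)$ on $W(n)$ by setting, for $m\in W_B$,
\begin{align*}
  \rho_i(d)\,m=
  \begin{cases}
    \bar d^{(i)}\,t_{B,B\cup\{i\}}(m),&\text{if $i\notin B$},\\
    0,&\text{if $i\in B$}.
  \end{cases}
\end{align*}
\end{defn}

\begin{prop}
\label{prop:operators}
The operators $\rho_i(d)$ depend $\QQ$-linearly on $d$ and commute with each other. They satisfy $\rho_i(d)\rho_i(d')=0$, and $g\,\rho_i(d)=\rho_i(gd)\,g$ for $g\in\Gamma$.
\end{prop}

\begin{proof}
Linearity and the vanishing of $\rho_i(d)\rho_i(d')$ are clear. If $i\in B$, then $t_{BA}$ is linear over the $i$-th factor $\Gamma$. A $\QQ[\Gamma]$-linear map between $D$-vector spaces is $D$-linear, so $t_{BA}$ commutes with each $d^{(i)}$. Hence for $m\in W_B$ and distinct $i,k\notin B$ we have
\begin{align}
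\label{eq:two_operators}
  \rho_k(d')\rho_i(d)\,m=\bar{d'}^{(k)}\,\bar d^{(i)}\,t_{B,B\cup\{i,k\}}(m).
\end{align}
The opposite composite gives the same element. If $i$ or $k$ lies in $B$, both composites vanish. Finally, for $i\notin B$ and $t=t_{B,B\cup\{i\}}$, the definition of $\iota$ gives $t(gm)=g\,g^{(i)}\,t(m)$. Therefore
\begin{align*}
  \rho_i(gd)\,gm=\bar d^{(i)}\,(g^{-1})^{(i)}\,g\,g^{(i)}\,t(m)=g\,\rho_i(d)\,m.
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Let $S$ be the skew group ring of $\Gamma$ over the domain $\prod_{n\geq0}\Sym^n_\QQ(V)$. Its elements are finite sums $\sum_gq_g\,g$ with each $q_g$ a power series. Since $\Gamma$ is right orderable, $S$ is a domain. The assignment $(v,g)\mapsto\exp(v)\,g$ defines a ring map $\QQ[\Gamma']\to S$. This map is injective, because a suitable $\QQ$-linear functional takes distinct values on any given finite subset of $V$, and the series $\exp(at)$ for distinct $a\in\QQ$ are linearly independent.

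Choose $n\geq0$ and $D$-linear maps $\lambda_1,\dots,\lambda_n\colon V\to D$. Let $v\in V=\Sym^1(V)$ act on $W(n)$ by $\sum_i\rho_i(\lambda_iv)$. By Proposition \ref{prop:operators}, this makes $W(n)$ an $S$-module on which all series of order greater than $n$ act as zero. In particular $W(n)$ is a $\Gamma'$-module. It is filtered by the submodules $\bigoplus_{|B|\geq j}W_B$, and the quotients are local $\Gamma$-modules on which the group $V$ acts trivially. By Proposition \ref{prop:local_modules}(a), $W(n)$ is a local $\Gamma'$-module.

We claim that for each nonzero $s\in S$ we can choose $n$ and the $\lambda_i$ so that
\begin{align}
\label{eq:faithful}
  s\cdot1\neq0\quad\text{in $W(n)$, where $1\in W_\emptyset$}.
\end{align}
Write $s=\sum_gq_g\,g$, and choose $n$ such that the degree $n$ part $q_{g,n}$ is nonzero for some $g$. Put $A=\{1,\dots,n\}$, and consider the composite
\begin{align*}
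  \ell\colon\Sym^n(V)\to V^{\otimes n}\xrightarrow{\lambda_1\otimes\dots\otimes\lambda_n}D^{\otimes n}\to D_A.
\end{align*}
The first map sums over all orderings of the factors, and it is injective. The last map sends $d_1\otimes\dots\otimes d_n$ to $\bar d_1^{(1)}\cdots\bar d_n^{(n)}$. It is injective, as one sees by clearing denominators in each factor. So we can choose the $\lambda_i$ among the two coordinate projections in such a way that $\ell(q_{g,n})\neq0$ for some $g$. By iterating \eqref{eq:two_operators}, the component of $s\cdot1$ in $W_A$ is
\begin{align*}
  \sum\nolimits_g g\otimes\bigl(\ell(q_{g,n})\,g^{(1)}\cdots g^{(n)}\bigr)\ \in\ \QQ[\Gamma]\otimes D_A=P_A\subset W_A.
\end{align*}
This is nonzero, which proves \eqref{eq:faithful}.

For each choice of $n$ and the $\lambda_i$, the map $\QQ[\Gamma']\to W(n)$ given by $s\mapsto s\cdot1$ extends to a map $f\colon\Lambda_{\Gamma'}\to W(n)$. By \eqref{eq:faithful}, the map $\QQ[\Gamma']\to\Lambda_{\Gamma'}$ is injective. Since $V$ is a countable torsion-free abelian group, part (a) follows.

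For part (b), let $q=\sum_j\delta_j(u-1)^j$. This is a nonzero element of $S$, because the image of $u-1$ is a series of order exactly one. The operator $u-1$ is nilpotent on $W(n)$, so the recursion gives $f(m_0)=q\xi\cdot1$. If $s\in\QQ[\Gamma']$ is nonzero, then $sq\xi\neq0$ in the domain $S$. By \eqref{eq:faithful}, we have $f(sm_0)\neq0$ for a suitable $f$. Hence $sm_0\neq0$.
\end{proof}

\subsection{Constructing derivations}
\label{sec:derivations}

We first construct a derivation on $\pi$ by counting ranks, and then extend it to $L$.

\begin{proof}[Proof of Theorem \ref{thm:derivations}]
Let $\Pi=\varphi\eta\pi$. This group is admissible; write $D=D_\Pi$.

The rank over $D$ of a matrix with entries in $\QQ[\Pi]$ is at least the rank over $\QQ$ of its augmentation. This is Strebel's inequality \cite{Strebel}, and for admissible groups it has a short proof. It suffices to treat an $r\times r$ matrix whose augmentation is invertible, and we may assume that the augmentation is the identity. By Definition \ref{defn:local_module}, the matrix acts injectively on column vectors in $\Lambda_\Pi^r$. It therefore acts injectively on $\QQ[\Pi]^r$ and, by clearing denominators on the right, on $D^r$.

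We may assume that $X$ has a single vertex. Let $\nu_i$ be the number of $i$-cells. The cellular cochains of $X$ with local coefficients in $D$ form a complex of right $D$-vector spaces. Its differentials $d^i$ are given by matrices over $\ZZ[\Pi]$, whose augmentations are the ordinary coboundary matrices $d^i_\QQ$. Its $1$-cocycles are the derivations $\pi\to D$. They form a space of dimension
\begin{align*}
  \nu_1-\rank d^1\ \geq\ \nu_1-\nu_2+\rank d^2\ \geq\ \nu_1-\nu_2+\rank d^2_\QQ\ =\ b_1(X)-b_2(X)\ \geq\ 2.
\end{align*}
A derivation that vanishes on $\ker\varphi\eta$ descends to $\Pi$. It is then inner, because $D$ is an injective $\Pi$-module. The inner derivations form a space of dimension at most one, so some derivation does not vanish on $\ker\varphi\eta$. Since $\pi$ is finitely generated, we can multiply it on the right by a common denominator. This gives a derivation $\pi\to\QQ[\Pi]\subset\Lambda_\Gamma$ with the same property.

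Extending this derivation over $\eta$ amounts to extending a map of $L$-modules along
\begin{align}
\label{eq:augmentation_ideals}
  \QQ[L]\otimes_{\QQ[\pi]}I_\pi\to I_L.
\end{align}
For any group $G$ we have $H_i(G;I_G)=H_{i+1}(G;\QQ)$. Hence \eqref{eq:augmentation_ideals} induces the isomorphism $H_1(\eta;\QQ)$ on $H_0(L;-)$. The surjection $H_2(\eta;\QQ)$ factors through the map that \eqref{eq:augmentation_ideals} induces on $H_1(L;-)$, so that map is surjective. Since $\Lambda_\Gamma$ is local as an $L$-module, Proposition \ref{prop:local_modules}(c) provides the extension.
\end{proof}

\subsection{Expanding a commutator}
\label{sec:expansion}

The expansion is carried out in the pronilpotent completion and then lifted to the localization.

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Let $\Phi$ be the pronilpotent completion of the free group on $x_1,x_2,x_3$. Let $\Phi_j$ be the kernel of its projection to the free group modulo $\gamma_j$. By Proposition \ref{prop:local_groups}, $\Phi$ is $H\ZZ$-local and the natural map $K\to\Phi$ has kernel $\gamma_\omega K$.

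Let $Z\subset\Phi$ be the kernel of the retraction that kills $x_3$. The associated graded of $\Phi$ is the free Lie ring on the $x_i$. Because $Z$ is the kernel of a retraction, its associated graded is the ideal $J$ generated by $x_3$. Thus $J_1=\ZZ x_3$ and $J_{j+1}=\sum_i[x_i,J_j]$.

We claim that every $g\in Z$ can be written as
\begin{align}
\label{eq:one_step}
  g=x_3^n\,[x_1,g_1]\,[x_2,g_2]\,[x_3,g_3],\qquad n\in\ZZ,\quad g_i\in Z.
\end{align}
Modulo $\Phi_2$ this holds for some $n$ with all $g_i=1$. Suppose that it holds modulo $\Phi_{j+1}$. The error lies in $Z\cap\Phi_{j+1}$, and its class in $J_{j+1}$ is $\sum_i[x_i,h_i]$ for some $h_i\in Z\cap\Phi_j$. After replacing $g_i$ by $g_ih_i$, the equation holds modulo $\Phi_{j+2}$. These corrections converge in $Z$, which proves the claim.

Let $g_\emptyset\in Z$ be the image of $[w,x_3]$. Applying \eqref{eq:one_step} repeatedly gives integers $n_\sigma$ and a solution $(g_\sigma)$ of \eqref{eq:expansion} in $\Phi$. By uniqueness in $\Phi$, the solution $(c_\sigma)$ in $K$ maps to $(g_\sigma)$. So $c_\emptyset$ and $[w,x_3]$ have the same image in $\Phi$.
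\end{proof}

\subsection{The inductive step}
\label{sec:induction}

A derivation allows us to refine a probe.

\begin{prop}
\label{prop:refine}
Let $(\varphi\colon L\to\Gamma,N)$ be a probe, and let $\partial$ be as in Theorem \ref{thm:derivations}. Let $\mu_0,\mu_1\colon\Lambda_\Gamma\to D_\Gamma$ be $\Gamma$-linear maps with $\mu_0(1)=1$. Define
\begin{align*}
  \varphi'\colon L\to(D_\Gamma\oplus D_\Gamma)\rtimes\Gamma,\qquad g\mapsto(\mu_0\partial g,\ \mu_1\partial g,\ \varphi g),
\end{align*}
and let $N'=\{c\in N:\partial c=0\}$. Then $(\varphi',N')$ is a probe.
\end{prop}

\begin{proof}
The map $\varphi'$ is a homomorphism because $\partial$ is a derivation, and its target is admissible by Theorem \ref{thm:embedding}(a). By \eqref{eq:derivation}, $N'$ is a normal subgroup, and it lies in $\ker\varphi'$. Suppose that $g\in\eta\pi$ and $\varphi'g=1$. Then $g\in N$. Also $\partial g$ lies in $\QQ[\Gamma]$, where $\mu_0$ is injective, so $g\in N'$.

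Finally, let $(c_\sigma)$ solve a system \eqref{eq:recursive} with constants in $N'$. Since $N$ is closed, each $c_\sigma$ lies in $N$. By \eqref{eq:derivation} we have $\partial c_\sigma=\sum_i(\varphi x_i-1)\,\partial c_{\sigma i}$. This homogeneous system has only the zero solution in $\Lambda_\Gamma$. So $N'$ is closed.
\end{proof}

A map $\mu_0$ as above always exists, since $1$ is nonzero in the vector space $D_\Gamma\otimes_{\QQ[\Gamma]}\Lambda_\Gamma$. When we refine a probe below, we specify only $\mu_1$.

\begin{proof}[Proof of Theorem \ref{thm:induction}]
The map to the trivial group, with $N=L$, is a probe. Choose $\partial$ and $e$ for it by Theorem \ref{thm:derivations}, and refine it using $\mu_1=0$. The image of $e$ in $\QQ\oplus\QQ$ is nontrivial, so $L$ is detected.

Now let $H$ be normal, $H\ZZ$-local, and detected. Thus we have a probe $(\varphi\colon L\to\Gamma,N)$ with $\Gamma=V\rtimes\Gamma_0$, and an element $u\in H$ such that $\varphi u$ is a nontrivial element of $V$. We will refine this probe twice.

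\emph{Step 1: an infinite word.} Choose $\partial$ and $e\in N\cap\eta\pi$ by Theorem \ref{thm:derivations}, and put
\begin{align*}
  y=[u,e]\in H\cap N,\qquad\xi=\partial y=(\varphi u-1)\,\partial e.
\end{align*}
Then $\xi$ is a nonzero element of the domain $\QQ[\Gamma]$. For each sequence $\varepsilon=(\varepsilon_0,\varepsilon_1,\dots)$ of zeros and ones, solve the recursive system
\begin{align}
\label{eq:word}
  w^\varepsilon_j=y^{\varepsilon_j}\,[u,w^\varepsilon_{j+1}]\qquad(j\geq0)
\end{align}
in $L$. The solution lies in $N$, so $\partial w^\varepsilon_j=\varepsilon_j\xi+(\varphi u-1)\,\partial w^\varepsilon_{j+1}$. Apply Theorem \ref{thm:embedding}(b) to the difference of two such sequences. It shows that the elements $\partial w_0^\varepsilon$ have pairwise distinct images in $D_\Gamma\otimes_{\QQ[\Gamma]}\Lambda_\Gamma$.

There are uncountably many sequences $\varepsilon$, while the $D_\Gamma$-span of $1$ and $\partial u$ is countable. We can therefore choose $w=w_0^\varepsilon$ and a $\Gamma$-linear map $\mu_1\colon\Lambda_\Gamma\to D_\Gamma$ with
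\begin{align}
\label{eq:functional}
  \mu_1(1)=0,\qquad\mu_1(\partial u)=0,\qquad\mu_1(\partial w)\neq0.
\end{align}
Let $(\varphi'\colon L\to\Gamma',N')$ be the resulting refinement. Let $\tau$ be the automorphism of $\Gamma'$ given by $\tau(d_0,d_1,g)=(d_0,-d_1,g)$. By \eqref{eq:functional}, $\tau$ fixes $\varphi'u$ and every element of $\varphi'\eta\pi$, and hence also $\varphi'y$. It does not fix $\varphi'w$.

\emph{Step 2: an element of $\gamma_\omega H$.} Apply Theorem \ref{thm:derivations} to $\varphi'$, to obtain $\partial'\colon L\to\Lambda_{\Gamma'}$ and $e'\in N'\cap\eta\pi$. Put
\begin{align*}
  z=[u,e']\in H\cap N',\qquad\xi'=\partial'z=(\varphi'u-1)\,\partial'e'.
\end{align*}
Then $\xi'$ is a nonzero element of $\QQ[\Gamma']$. It is fixed by $\tau$, because $\partial'e'\in\QQ[\varphi'\eta\pi]$.

Since $H$ is $H\ZZ$-local, there is a homomorphism $K\to H$ that sends $x_1,x_2,x_3$ to $u,y,z$. Solving \eqref{eq:word} in $K$, with $x_1,x_2$ in place of $u,y$, gives an element of $K$ that maps to $w$. Apply Theorem \ref{thm:expansion} to this element and map the result to $H$. We obtain elements $c_\sigma\in H$ with
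\begin{align*}
  c_\sigma=z^{n_\sigma}\,[u,c_{\sigma1}]\,[y,c_{\sigma2}]\,[z,c_{\sigma3}],\qquad\theta:=[w,z]\,c_\emptyset^{-1}\in\gamma_\omega H.
\end{align*}
Since $N'$ is closed and contains $z$, it contains every $c_\sigma$, and hence $\theta$.

\emph{Step 3: the element $\partial'\theta$ is not torsion.} By \eqref{eq:derivation}, the elements $m_\sigma=\partial'c_\sigma$ satisfy
\begin{align}
\label{eq:fixed_system}
  m_\sigma=n_\sigma\xi'+(\varphi'u-1)\,m_{\sigma1}+(\varphi'y-1)\,m_{\sigma2},
\end{align}
and $\partial'\theta=(\varphi'w-1)\,\xi'-m_\emptyset$. By the universal property of $\Lambda_{\Gamma'}$, the automorphism $\tau$ of $\QQ[\Gamma']$ extends to an additive automorphism of $\Lambda_{\Gamma'}$ with $\tau(sm)=\tau(s)\tau(m)$. It fixes the constants and the coefficients of \eqref{eq:fixed_system}. The solution of that system is unique, so $\tau m_\emptyset=m_\emptyset$. Therefore
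\begin{align*}
  \partial'\theta-\tau(\partial'\theta)=(\varphi'w-\tau\varphi'w)\,\xi'.
\end{align*}
The right-hand side is a nonzero element of the domain $\QQ[\Gamma']\subset\Lambda_{\Gamma'}$, so it is not torsion. The torsion elements form a subgroup preserved by $\tau$. Hence $\partial'\theta$ is not torsion.

We can now choose a $\Gamma'$-linear map $\mu_1'\colon\Lambda_{\Gamma'}\to D_{\Gamma'}$ with $\mu_1'(\partial'\theta)\neq0$, and use it to refine $(\varphi',N')$. Since $\varphi'\theta=1$, the new probe sends $\theta$ to a nontrivial element of $D_{\Gamma'}\oplus D_{\Gamma'}$. So $\gamma_\omega H$ is detected.
\end{proof}

\section{Homotopical analysis}
\label{sec:homotopy}

In this section we prove Theorem \ref{thm:holim}. Any homomorphism $G\to G'$ carries $\gamma_\omega^nG$ into $\gamma_\omega^nG'$. So the groups of height at most $h$ are closed under subgroups and products. For the same reason, if $G'$ has height at most $h$ and the kernel of $G\to G'$ has height at most $h'$, then $G$ has height at most $h+h'$.

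\begin{proof}[Proof of Theorem \ref{thm:holim}]
We may assume that the diagram consists of Kan complexes. Let $Z$ be its cosimplicial replacement. Each $Z^s$ is a product of spaces in the diagram, so it has height at most $h$. The homotopy limit is equivalent to the restricted totalization $\Tot^\res Z$; see \cite[Section 5]{BH}. This is the limit of the tower of fibrations $\{\Tot^\res_sZ\}$. Here $\Tot^\res_0Z=Z^0$, and the $s$-th map is a pullback of
\begin{align*}
  \Map(\Delta[s],Z^s)\to\Map(\partial\Delta[s],Z^s).
\end{align*}

Choose a base point in $\Tot^\res Z$, and let $F_s$ be the fiber of $\Tot^\res_sZ\to Z^0$ over its image. On $F_s$, the value at the initial vertex of $\Delta[s]$ is fixed. So $F_s\to F_{s-1}$ is a pullback of the fibration of pointed mapping spaces
\begin{align*}
  \Map_*(\Delta[s],Z^s)\to\Map_*(\partial\Delta[s],Z^s),
\end{align*}
whose total space is contractible. Thus $F_s$ is the homotopy fiber of a map out of $F_{s-1}$. The kernel of $\pi_1F_s\to\pi_1F_{s-1}$ is then the image of a boundary map from a second homotopy group, and so it is central. Since $F_0$ is a point, every $\pi_1F_s$ is nilpotent. Hence the kernel of $\pi_1\Tot^\res_sZ\to\pi_1Z^0$, which is a quotient of $\pi_1F_s$, is nilpotent.

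Now consider the homomorphisms
\begin{align*}
  \pi_1\Tot^\res Z\to\lim\nolimits_s\pi_1\Tot^\res_sZ\to\pi_1Z^0.
\end{align*}
The kernel of the first is the abelian group $\lim^1_s\pi_2\Tot^\res_sZ$ \cite[IX.3.1]{BK}. The kernel of the second is a limit of nilpotent groups. Both kernels have height at most $1$, so $\pi_1\Tot^\res Z$ has height at most $h+2$.
\end{proof}

\section{Background on local groups, local modules, and skew fields}
\label{sec:background}

The material in this section is known. The first proposition goes back to \cite{Stallings, Bousfield_spaces, FOS}. The second is the rational form of Bousfield's theory of $H\ZZ$-local modules \cite{Bousfield_spaces, Bousfield_towers}. We include short proofs of both.

\begin{prop}
\label{prop:local_groups}
\
\begin{itemize}
\item[(a)] An $H\ZZ$-map $G\to G'$ induces isomorphisms $G/\gamma_jG\to G'/\gamma_jG'$ for all finite $j$.
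\item[(b)] Nilpotent groups and limits of $H\ZZ$-local groups are $H\ZZ$-local. If $G$ is $H\ZZ$-local, then so is $\gamma_\omega G$.
\item[(c)] A recursive system over an $H\ZZ$-local group $G$ has exactly one solution in $G$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) is Stallings' theorem \cite{Stallings}, and it implies that nilpotent groups are local. Closure under limits follows from the definition. In particular, the kernel of a map between local groups is local. Applying this to $G\to\lim_jG/\gamma_jG$ finishes (b).

For (c), attach to $BG$ a $1$-cell for each unknown and a $2$-cell for each equation. Let $G'$ be the fundamental group of the resulting complex. The relative cellular boundary map is the identity matrix, so the inclusion of $BG$ is a homology equivalence. Hence $G\to G'$ is an $H\ZZ$-map. Solutions of the system correspond to homomorphisms $G'\to G$ that extend the identity, and there is exactly one of these.
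\end{proof}

\begin{prop}
\label{prop:local_modules}
Let $\Gamma$ be any group.
\begin{itemize}
\item[(a)] Local modules are closed under products, extensions, and restriction along group homomorphisms.
\item[(b)] Every $\Gamma$-module $M$ has a map $M\to EM$ to a local module, through which every map from $M$ to a local module factors uniquely.
\item[(c)] Suppose that a map of $\Gamma$-modules $A\to B$ induces an isomorphism on $H_0(\Gamma;-)$ and a surjection on $H_1(\Gamma;-)$. If $M$ is local, then $\Hom_\Gamma(B,M)\to\Hom_\Gamma(A,M)$ is bijective.
\end{itemize}
\end{prop}

\begin{proof}
Definition \ref{defn:local_module} says that $\Hom_\Gamma(-,M)$ inverts every endomorphism of a free module that is the identity modulo $I_\Gamma$. Closure under extensions then follows from the five lemma, and the rest of (a) is clear from \eqref{eq:linear}.

In a system \eqref{eq:linear}, any countable set of unknowns belongs to a countable subsystem. So it suffices to test locality on countable systems. The local modules are therefore the modules orthogonal to a set of maps, and such a subcategory is reflective \cite[Chapter 1]{AR}. This proves (b).

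For (c), let $(C,d)$ be a complex of free modules in nonnegative degrees that is quasi-isomorphic to the mapping cone of $A\to B$. It suffices to show that $\Hom_\Gamma(C,M)$ has no cohomology in degrees $0$ and $1$. By hypothesis, $C/I_\Gamma C$ is exact in these degrees. Lifting a partial contraction gives maps $h_0\colon C_0\to C_1$ and $h_1\colon C_1\to C_2$ such that
\begin{align*}
  f_0=dh_0\qquad\text{and}\qquad f_1=dh_1+h_0d
\end{align*}
are the identity modulo $I_\Gamma$. Note that $df_1=f_0d$. If $\chi\colon C_0\to M$ is a cocycle, then $\chi f_0=0$, so $\chi=0$. If $\chi\colon C_1\to M$ is a cocycle, write $\chi h_0=\chi'f_0$. Then $\chi f_1=\chi h_0d=\chi'df_1$, so $\chi=\chi'd$.
\end{proof}

For the Ore property in the last proposition, see \cite[Section 2]{COT}. Right orderability passes to extensions, and the remaining assertions are standard properties of Ore localization.

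\begin{prop}
\label{prop:ore}
Suppose that $\Gamma$ has a finite normal series with torsion-free abelian quotients. Then $\Gamma$ is right orderable, and $\QQ[\Gamma]$ is a left and right Ore domain. Its skew field of fractions $D_\Gamma$ is flat and injective as a left and as a right $\QQ[\Gamma]$-module. For any $\Gamma$-module $M$, the kernel of $M\to D_\Gamma\otimes_{\QQ[\Gamma]}M$ consists of the torsion elements.
\end{prop}

\end{document}
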